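\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fo}{\mathfrak o}
\newcommand{\NE}{\overline{NE}}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rddown}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\topic}[1]{\medskip{\textbf{\sffamily #1}}}

\title{A short proof of the existence of flips for 3-folds in char $p>5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Birkar's theorem that $\Q$-factorial dlt $3$-fold pairs with arbitrary real coefficients have flips over an algebraically closed field of characteristic $p>5$. The flip is the output of a single LMMP with scaling on a resolution, whose boundary is the reduced exceptional divisor. We also construct the pl-flips of this LMMP, using a finite generation criterion for ideals on a surface. No earlier theorem on the existence of flips is assumed.
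\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic (char) $p>0$, and varieties are quasi-projective over $k$.

The log minimal model program (LMMP) for $3$-folds in char $p>5$ rests on the existence of flips. Hacon and Xu \cite{HX} constructed flips when the boundary has \emph{standard coefficients}, that is, coefficients $1-\frac1n$ with $n\in\mathbb N\cup\{\infty\}$. Birkar \cite{B} removed this restriction.

\topic{Log flips.} Our purpose is to give a simpler proof of his theorem.

\begin{thm}[{\cite[Theorem 1.1]{B}}]\label{t-flip}
Suppose that $p>5$. Let $(X,B)$ be a $\Q$-factorial dlt $3$-fold pair, where $B$ is an $\R$-boundary, and let $f\colon X\to Z$ be an extremal flipping projective contraction with $-(K_X+B)$ ample$/Z$. Then $f$ has a flip.
\end{thm}

The known proof has three layers. The first is the construction of pl-flips with standard coefficients \cite[Section 4]{HX}. The second is Shokurov's reduction, which obtains all flips with standard coefficients from two successive LMMP's. The third is an induction on the number of non-standard coefficients \cite[Theorem 6.3]{B}. Each stage of the induction runs two more LMMP's, and these need special termination, hence adjunction, for arbitrary coefficients. In \cite{B} the argument also uses contractions to algebraic spaces, and non-projective $X$ are reached only after log minimal models have been constructed. The later treatments known to us, over imperfect fields \cite{DW}, in char $5$ \cite{HW5} and in mixed characteristic \cite{BMP}, keep the three layers.

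We replace the second and third layers by one LMMP. The flip does not depend on the boundary, so we may assume that $B$, as well as $K_X+B$, is negative on the flipping curves. We then trade $B$ for an ample divisor $A$ on a resolution $W$, obtained by perturbing the movable part of $B$. If $E$ is the reduced exceptional divisor, then
$$
K_W+E+A\equiv cA+F/Z
$$
with $c>0$ and with $F\ge0$ supported in $E$. In the LMMP on $K_W+E+A$ with scaling of $A$, the divisor $A$ is positive on every ray. So every ray is negative for $K_W+E$ and for some component of $E$. Thus only pl-flips with \emph{reduced} boundary occur, whatever the coefficients of $B$ were. The output is the flip of $f$. This is carried out in Sections \ref{s-lmmp} and \ref{s-flips}. For earlier uses of an LMMP with the exceptional divisor in the boundary, see Hacon--Witaszek \cite{HWlow} and Koll\'ar \cite{K-rel}.

\topic{Pl-flips.} We also give a short proof of the first layer, in the following form.

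\begin{thm}\label{t-pl}
Suppose that $p>5$. Let $(Y,\Delta)$ be a plt $3$-fold pair with standard coefficients such that $S=\rddown{\Delta}$ is a prime divisor. Let $h\colon Y\to V$ be a projective birational morphism onto a normal variety. Assume that $h$ does not contract $S$ and that $-(K_Y+\Delta)$ is ample$/V$. Then $T=h(S)$ is normal, and the $\OO_V$-algebra $\bigoplus_{m\ge0}\OO_V(mT)$ is finitely generated.
\end{thm}

The statement is essentially that of Hacon--Xu \cite[4.1 and 4.12]{HX}. They follow Shokurov's strategy \cite{Corti}, and control the restricted algebra by lifting Frobenius stable sections from curves and surfaces to log resolutions of $Y$. Our proof, in Section \ref{s-pl}, lifts only Frobenius splittings, and only to $Y$ itself. What is left is a question about ideals on $T$.

\topic{Graded sequences of ideals.} Let $q>1$ be a power of $p$. A \emph{$q$-map} of a field is an additive self-map $\psi$ satisfying $\psi(a^qb)=a\psi(b)$.

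\begin{thm}\label{t-ideals}
Let $T$ be an affine surface, and let $\fa_0=k[T],\fa_1,\fa_2,\dots$ be nonzero ideals of $k[T]$ with $\fa_m\fa_n\subseteq\fa_{m+n}$. Assume that for each nonzero $c\in k[T]$ there exist $q$ and a $q$-map $\psi$ of $k(T)$ such that
$$
\psi(c)=1\qquad\text{and}\qquad\psi(\fa_{qm})\subseteq\fa_m\ \text{ for all }m\ge0.
$$
Then $T$ is normal and $\bigoplus_{m\ge0}\fa_m$ is a finitely generated $k[T]$-algebra.
\end{thm}

This holds for every $p$ and is proved in Section \ref{s-ideals}. The plan, which is to descend to one model and then use Diophantine approximation, is Shokurov's. The descent, however, becomes a short calculation in a valuation ring. The hypothesis is a graded version of the split $F$-regularity of Datta, Schwede and Tucker \cite{DST}. They record the conjecture that split $F$-regular algebras in function fields are Noetherian, and prove it for monoid algebras, also by Diophantine approximation. The fact that splittings of a ring act on its divisorial algebras is well known (see the introduction of \cite{DST}).

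\topic{What is assumed.} Apart from the general facts recalled in Section \ref{s-prelim}, we use resolution of singularities, Keel's semi-ampleness criterion, and three theorems on surfaces. All of these underlie the earlier proof too. The condition $p>5$ enters only through the surface result \ref{t-surface-F}. Nothing from \cite{B} is used, and its further theorems, such as the existence of log minimal models, are not reproved here. The order of the proofs is \ref{t-ideals}, \ref{t-pl}, \ref{t-flip}. A reader who accepts the pl-flips of \cite{HX}, as \cite{B} does, can skip Sections \ref{s-ideals} and \ref{s-pl}.

\section{Preliminaries}\label{s-prelim}

\subsection{Pairs and flips}\label{ss-pairs}
Our terminology for pairs follows \cite{KM}, except that $a(D,X,B)$ denotes the \emph{log} discrepancy. A \emph{birational contraction} $W\bir Y$ is a birational map whose inverse contracts no divisor. We write $D_Y$ for the pushdown to $Y$ of a divisor $D$ on $W$.

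In Theorem \ref{t-flip}, $f$ is a small projective birational morphism of normal varieties and $\NE(X/Z)$ is a single ray. A \emph{flip} of $f$ is a small projective birational morphism $X^+\to Z$, with $X^+$ normal, such that $K_{X^+}+B_{X^+}$ is $\R$-Cartier and ample$/Z$.

The following facts hold, with their usual proofs, in dimension $\le3$ over $k$.
\begin{enumerate}
\item A klt pair has only finitely many exceptional divisors of log discrepancy $\le1$ \cite[2.36]{KM}.
\item The divisorial contractions and flips of an LMMP do not decrease log discrepancies, and they preserve the dlt property \cite[3.38, 3.44]{KM}.
\item Let $T$ be a Weil divisor on a normal variety $V$. If $\bigoplus_{m\ge0}\OO_V(mT)$ is finitely generated, then its $\Proj$ is normal and small over $V$, and on it the birational transform of $T$ is $\Q$-Cartier and ample$/V$ \cite[6.2]{KM}.
\end{enumerate}

\subsection{Resolution of singularities}\label{ss-res}
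Let $X$ be a normal $3$-fold and $\mathfrak b\ne0$ an ideal sheaf. There is a projective birational morphism $W\to X$ such that $W$ is smooth, $\mathfrak b\OO_W$ is invertible, and the union of its zero divisor and the exceptional divisor has simple normal crossings (snc). See \cite{Cut,CP} and \cite[Theorem 2.1]{HX}.

\subsection{The negativity lemma}\label{ss-neg}
Let $\pi\colon U\to V$ be a projective birational morphism of normal varieties, and $D$ an $\R$-Cartier divisor with $-D$ nef$/V$ and $\pi_*D\ge0$. Then $D\ge0$, and each fibre of $\pi$ is either inside $\Supp D$ or disjoint from it \cite[3.39]{KM}.

We will use the following consequence. Let $W\bir Y/Z$ be a birational contraction of $\Q$-factorial varieties projective over $Z$, with common resolution $\alpha\colon U\to W$, $\beta\colon U\to Y$. Then
\begin{equation}\label{e-nef}
\alpha^*H\le\beta^*H_Y\qquad\text{if $H$ is nef$/Z$.}
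\end{equation}
Applying this to $\pm H$ shows that $H\equiv0/Z$ implies $H_Y\equiv0/Z$.

\subsection{Adjunction}\label{ss-adj}
Let $(Y,\Delta)$ be a dlt $3$-fold pair with $\Delta$ rational, and let $S^\nu$ be the normalization of a component $S$ of $\rddown\Delta$. When $r(K_Y+\Delta)$ is Cartier, the residue isomorphism at the generic point of $S$ extends to an isomorphism
$$
\OO_Y(r(K_Y+\Delta))|_{S^\nu}\simeq\OO_{S^\nu}(r(K_{S^\nu}+\Delta_{S^\nu})).
$$
This defines the different $\Delta_{S^\nu}$. It is a boundary, it has standard coefficients if $\Delta$ does, and $(S^\nu,\Delta_{S^\nu})$ is klt if $(Y,\Delta)$ is plt \cite[3.45 and Section 4.1]{K-sing}.

\subsection{Frobenius maps}\label{ss-frob}
Let $K$ be a function field over $k$. Duality for the Frobenius identifies the $q$-maps of $K$ with the rational sections of $\omega^{\otimes(1-q)}$ (cf.\ \cite[Section 1.3]{BK}). In local coordinates, $(dx_1\wedge\dots\wedge dx_n)^{1-q}$ is the map which sends $(x_1\cdots x_n)^{q-1}$ to $1$ and kills the other monomials with exponents in $[0,q-1]$. For $c\in K$, the section $c\psi$ is the map $y\mapsto\psi(cy)$.

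Thus a nonzero $q$-map $\psi$ has a divisor $\dv\psi$ on each normal model of $K$, and an order $\ord_C\psi$ along each prime divisor $C$ on such a model. Let $\fo_C\subset K$ be the valuation ring of $C$. The local description gives:
\begin{enumerate}
\item $\psi(\fo_C)\subseteq\fo_C$ if and only if $\ord_C\psi\ge0$;
\item the iterate $\psi^n$ is a $q^n$-map, and $\ord_C\psi^n=\frac{q^n-1}{q-1}\ord_C\psi$;
\item if $\ord_C\psi\ge q-1$, then $\psi$ preserves the maximal ideal of $\fo_C$, and the induced $q$-map of $k(C)$ is the residue of the section $\psi$ along $C$.
\end{enumerate}

\subsection{Results on surfaces}
The first result is the relative global $F$-regularity of birational log Fano surfaces with standard coefficients. It has a one-page proof by reduction to $\mathbb P^1$ \cite[2.8, 2.9]{HW5}.

\begin{thm}[{\cite[Theorem 3.1 and Proposition 2.10]{HX}}]\label{t-surface-F}
Suppose that $p>5$. Let $(S,\Theta)$ be a klt surface pair with standard coefficients, and $S\to T$ a projective birational morphism onto a normal affine surface with $-(K_S+\Theta)$ nef$/T$. Then for each nonzero $c\in k[T]$ there exist $q$ and a $q$-map $\theta$ such that $\theta(c)=1$ and $\dv\theta\ge(q-1)\Theta$ on $S$.
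\end{thm}

\begin{thm}[{\cite[Theorem 12.1]{Lip}}]\label{t-Lipman}
Let $T$ be an affine surface with rational singularities and $U\to T$ a resolution. Then every Cartier divisor on $U$ which is nef$/T$ is base point free.
\end{thm}

This applies whenever $(T,\Theta)$ is klt for some boundary $\Theta$ \cite[2.28]{K-sing}.

\begin{thm}[{\cite[Theorem 3.13]{T1}, \cite[Lemma 2.13, Theorem 4.2]{T2}}]\label{t-surface-mmp}
Let $(S,\Theta)$ be a surface pair with $\Theta$ rational, and $S\to Z$ a projective morphism.
\begin{enumerate}
\item There is a number $N$ with the following property. For each ample$/Z$ $\Q$-divisor $H$, the cone $\NE(S/Z)$ is generated by $\NE(S/Z)_{K_S+\Theta+H\ge0}$ and finitely many curves $C$ with $-(K_S+\Theta)\cdot C\le N$.
\item Assume that $(S,\Theta)$ is klt. If $L$ is a nef$/Z$ $\Q$-Cartier divisor and $L-(K_S+\Theta)$ is ample$/Z$, then $L$ is semi-ample$/Z$.
\end{enumerate}
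\end{thm}

\subsection{Keel's criterion}\label{ss-Keel}
Let $Y\to Z$ be a projective morphism from a $\Q$-factorial variety, $L$ a nef$/Z$ $\Q$-divisor, and $S$ a prime divisor such that $L-S$ is ample$/Z$. If $L|_S$ is semi-ample$/Z$, then so is $L$. This is a special case of \cite[Theorem 0.2]{Keel}, in the relative form of \cite[Proposition 2.20]{CT}.

\section{Graded sequences of ideals on surfaces}\label{s-ideals}

In this section $p$ is arbitrary.

\begin{proof}[Proof of Theorem \ref{t-ideals}]
Put $O=k[T]$. Call a nonzero $q$-map $\psi$ \emph{compatible} if $\psi(\fa_{qm})\subseteq\fa_m$ for all $m\ge0$. Iterates of a compatible map are compatible.

\emph{Step 1.} We show that if $l\ge0$ and $y\in k(T)$ satisfies an equation
$$
y^r=a_1y^{r-1}+\dots+a_r\qquad\text{with }a_i\in\fa_{li},
$$
then $y\in\fa_l$. Pick a nonzero $d\in O$ such that $dy^n\in\fa_{ln}$ for $0\le n<r$. By the equation, the same then holds for every $n\ge0$. If $\psi$ is a compatible $q$-map with $\psi(d)=1$, we get $y=\psi(dy^q)\in\fa_l$. The case $l=0$ says that $T$ is normal.

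\emph{Step 2.} Let $T_m\to T$ be the normalized blowup of $\fa_m$, and let $C$ be one of its exceptional curves. We show that $\ord_C\psi\ge0$ for every compatible $q$-map $\psi$.

Choose $g\in\fa_m$ with $\fa_m\subseteq g\fo_C$. Generators of $\fa_m$ define a finite morphism $T_m\to T\times\mathbb P^N$, and $C$ maps to a point of $T$. So there is $h\in\fa_m$ such that $x=h/g$ restricts to a nonconstant function on $C$. Let $Q=q^n$. For $u\in O$ and $0\le i<Q$ we have
$$
g\,\psi^n(ux^i)=\psi^n(ug^{Q-i}h^i)\in\psi^n(\fa_{Qm})\subseteq\fa_m\subseteq g\fo_C.
$$
Since $\psi^n(ux^{i+lQ})=x^l\psi^n(ux^i)$, it follows that $\psi^n(O[x])\subseteq\fo_C$ for every $n\ge1$.

Let $O'\subseteq\fo_C$ be the normalization of $O[x]$, and pick $d\ne0$ with $dO'\subseteq O[x]$. As $x$ is nonconstant on $C$, the centre of $C$ on the normal surface $\Spec O'$ is a curve. Hence $\fo_C$ is a localization of $O'$. If $a,s\in O'$ and $s$ is a unit in $\fo_C$, then
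$$
\psi^n(da/s)=s^{-1}\psi^n(das^{Q-1})\in\fo_C.
$$
So $\psi^n(d\fo_C)\subseteq\fo_C$. By \ref{ss-frob},
$$
\ord_Cd+\frac{q^n-1}{q-1}\ord_C\psi\ge0
$$
for every $n$, and therefore $\ord_C\psi\ge0$.

\emph{Step 3.} We find one resolution on which all the $\fa_m$ become invertible. For a compatible $q$-map $\psi$, let $\Theta_\psi=\frac1{q-1}\dv\psi$ on $T$. It is effective because $\psi(O)\subseteq O$. Moreover $K_T+\Theta_\psi\sim_\Q0$, and
$$
a(C,T,\Theta_\psi)=1-\frac{\ord_C\psi}{q-1}
$$
for every prime divisor $C$ over $T$. Suppose that $\psi(c)=1$, and let $t$ be a uniformizer of $\fo_C$. The $q$-map $ct^{-q}\psi$ sends $1$ to $t^{-1}$, so its order along $C$ is at most $-1$. In other words,
\begin{equation}\label{e-discrep}
a(C,T,\Theta_\psi)\ge\frac{\ord_Cc}{q-1}.
\end{equation}

Choose a compatible $\psi_0$ with $\psi_0(1)=1$. Next choose a nonzero $c\in O$ vanishing on $\Supp\Theta_{\psi_0}$ and at the singular points of $T$, and a compatible $\psi_1$ with $\psi_1(c)=1$. Both pairs $(T,\Theta_{\psi_i})$ are lc by \eqref{e-discrep}. If $\ord_Cc>0$, then $a(C,T,\Theta_{\psi_1})>0$. If $\ord_Cc=0$, then $a(C,T,\Theta_{\psi_0})\ge1$ by the choice of $c$. Thus $(T,\Theta)$ is klt, where $\Theta=\frac12(\Theta_{\psi_0}+\Theta_{\psi_1})$.

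By Step 2, the exceptional curves of all the $T_m$ have log discrepancy $\le1$ with respect to $(T,\Theta)$. So they form a finite set of divisors over $T$, and they all appear on one projective resolution $U\to T$. No curve of $T_m$ is contracted by $T_m\bir U$, hence $U\bir T_m$ is a morphism by Zariski's main theorem. We can therefore write
$$
\fa_m\OO_U=\OO_U(-G_m),
$$
where $G_m\ge0$, $-G_m$ is nef$/T$, and $G_{m+n}\le G_m+G_n$. By subadditivity, the $\R$-divisor
$$
G=\lim_{m\to\infty}\frac{G_m}m=\inf_{m\ge1}\frac{G_m}m
$$
exists. The divisors $G_m$ and $G$ are supported in $\Supp G_1$, and $-G$ is nef$/T$. From now on, divisors of functions are taken on $U$.

\emph{Step 4.} Fix a nonzero $c\in\fa_1$ and a compatible $q$-map $\psi$ with $\psi(c)=1$. Put $\epsilon=\frac1{2q}$. We claim that for every $j\ge1$ and every nonzero $g\in k(T)$,
\begin{equation}\label{e-sat}
g\in\fa_j\iff\dv g\ge jG\iff\dv g\ge jG-\epsilon G_1.
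\end{equation}
The implications from left to right are clear. Assume the last condition and put $y=cg^q$. For $m\gg0$,
$$
\dv y\ge qjG+\tfrac12G_1\ge\tfrac{qj}mG_m.
$$
Thus $y^m$ is a global section of $\fa_m^{qj}\OO_U$, so it is integral over the ideal $\fa_m^{qj}\subseteq\fa_{qjm}$. Step 1 gives $y\in\fa_{qj}$. Then $g=\psi(y)\in\fa_j$, as claimed.

\emph{Step 5.} Assume that $G$ is not a $\Q$-divisor. Modulo integral divisors, the closure of the set of positive integer multiples of $G$ is then an infinite compact group. It contains arbitrarily small nonzero elements, together with their negatives. So there exist $j\ge1$ and an integral divisor $M$ supported in $\Supp G_1$ such that $M\not\ge jG$, while $M-jG$ is as small as we wish. In particular, we can arrange that $M\ge jG-\epsilon G_1$ and that $(M-jG)\cdot C<1$ for each exceptional curve $C$ of $U\to T$.

Since $G\cdot C\le0$ and $M\cdot C$ is an integer, $-M$ is nef$/T$. By Theorem \ref{t-Lipman}, $\OO_U(-M)$ is generated by global sections. By \eqref{e-sat}, each nonzero section $g$ satisfies $\dv g\ge jG$. This gives $M\ge jG$, a contradiction.

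Therefore $-G$ is a $\Q$-divisor, and it is semi-ample by Theorem \ref{t-Lipman}. By \eqref{e-sat}, $\bigoplus\fa_j$ is its section ring $\bigoplus H^0(U,\rddown{-jG})$, which is finitely generated.
\end{proof}

\section{Existence of pl-flips}\label{s-pl}

To apply Theorem \ref{t-ideals} we lift Frobenius maps from $S^\nu$ to $Y$. It is enough to lift them after multiplication by one fixed function, and this follows from the finiteness of section modules of an ample divisor.

\begin{proof}[Proof of Theorem \ref{t-pl}]
\emph{Step 1.} We begin with Shokurov's reduction to the restricted algebra. We may assume that $V$ is affine. Choose $s\in k[V]$ vanishing to order exactly one along $T$, and write $\dv s=T+D$. Put
$$
I_m=H^0(V,\OO_V(-mD))\subseteq k[V],
$$
and let $\fa_m$ be the image of $I_m$ in $k[T]$. It is nonzero because $T$ is not a component of $D$. Since $T\sim-D$, the algebra in the theorem is isomorphic to $\bigoplus I_m$.

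For $m\ge1$, the kernel of $I_m\to\fa_m$ is $sI_{m-1}$. So $\bigoplus I_m$ is generated over $k[V]$ by $s\in I_1$ and lifts of homogeneous generators of $\bigoplus\fa_m$. Both assertions will thus follow once we check the hypothesis of Theorem \ref{t-ideals} for the $\fa_m$.

\emph{Step 2.} Consider the graded rings
$$
\mathcal R=\bigoplus_{m\ge0}H^0(Y,\rddown{-m(K_Y+\Delta)}),\qquad
\mathcal S=\bigoplus_{m\ge0}H^0(S^\nu,\rddown{-m(K_{S^\nu}+\Delta_{S^\nu})}).
$$
We view $\mathcal R_m$ as the space of rational sections $\sigma$ of $\omega_Y^{-m}$ with $\dv\sigma\ge m\Delta$, and similarly for $\mathcal S_m$. The residue of $\sigma\in\mathcal R_m$ along $S$ lies in $\mathcal S_m$, as one sees by applying \ref{ss-adj} to a power of $\sigma$. This defines a homomorphism $\rho\colon\mathcal R\to\mathcal S$.

Choose $r>0$ such that $\mathcal L=\OO_Y(-r(K_Y+\Delta))$ is invertible. Grouping degrees modulo $r$ writes $\mathcal S$ as a sum of $r$ modules of the form $\bigoplus_{l\ge0}H^0(Y,\mathcal F\otimes\mathcal L^l)$ with $\mathcal F$ coherent. As $\mathcal L$ is ample, $\mathcal S$ is a finite $\mathcal R$-module.

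Over the generic point of $T$, the morphisms $h$ and $S^\nu\to T$ are isomorphisms. So $\rho$ becomes surjective after localizing at that point. Clearing the denominators of finitely many generators of $\mathcal S$, we find a nonzero $d\in k[T]$ with
$$
d\,\mathcal S\subseteq\rho(\mathcal R).
$$

\emph{Step 3.} Let $c\in k[T]$ be nonzero. By \ref{ss-adj}, Theorem \ref{t-surface-F} applies to $(S^\nu,\Delta_{S^\nu})$ over the normalization of $T$. It gives a $q$-map $\theta\in\mathcal S_{q-1}$ with $\theta(dc)=1$. Then $\psi=d\theta$ satisfies $\psi(c)=1$, and $\psi=\rho(\phi)$ for some $q$-map $\phi\in\mathcal R_{q-1}$.

Since $\dv\phi\ge0$ on $Y$, the map $\phi$ preserves $\fo_P$ for every prime divisor $P$ of $V$. If $t$ is a uniformizer of $\fo_P$, it therefore sends $t^{qn}\fo_P$ into $t^n\fo_P$. Hence $\phi(I_{qm})\subseteq I_m$ for all $m\ge0$. By \ref{ss-frob}(3), $\phi$ induces $\psi$ on $k(T)$, so $\psi(\fa_{qm})\subseteq\fa_m$ for all $m\ge0$.
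\end{proof}

\section{The LMMP with reduced boundary}\label{s-lmmp}

From now on $p>5$.

\subsection{Pl-extremal rays}
Let $(Y,E)$ be a $\Q$-factorial dlt $3$-fold pair with $E$ reduced, and $Y\to Z$ a projective morphism. As in \cite{B}, an extremal ray $R$ of $\NE(Y/Z)$ is \emph{pl} if $(K_Y+E)\cdot R<0$ and $S\cdot R<0$ for some component $S$ of $E$. Such rays can be handled on the surface $S$. The method goes back to \cite{Keel}, \cite[Theorem 5.4]{HX} and \cite{Xu}.

\begin{lem}\label{l-rays}
In this situation:
\begin{enumerate}
\item the components of $E$ are normal;
\item there is $N$ such that every pl ray is generated by a curve $C$ with $-(K_Y+E)\cdot C\le N$;
\item every pl ray $R$ is contracted by a projective birational morphism $h\colon Y\to V/Z$, and each $\Q$-divisor $D$ with $D\cdot R=0$ is $\Q$-linearly equivalent to the pullback of a $\Q$-Cartier divisor on $V$;
\item either $h$ contracts a component of $E$ and no other divisor, or $h$ is small and has a flip; in both cases the new pair is $\Q$-factorial dlt.
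\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ be a component of $E$. For $n\ge1$, the boundary $\Delta=S+(1-\frac1n)(E-S)$ has standard coefficients and $(Y,\Delta)$ is plt. Theorem \ref{t-pl}, applied to the identity of $Y$, gives (1).

Let $R$ be a pl ray with $S\cdot R<0$. Take $n$ so large that $(K_Y+\Delta)\cdot R<0$, and an ample $\Q$-divisor $H$ with $(K_Y+E+H)\cdot R<0$. Theorem \ref{t-surface-mmp}(1) for $(S,E_S)$ and $H|_S$ gives finitely many curves $C_j\subset S$. Then
$$
\NE(Y/Z)=\NE(Y/Z)_{S\ge0}+\NE(Y/Z)_{K_Y+E+H\ge0}+\sum_j\R_{\ge0}[C_j].
$$
Indeed, the right hand side contains the class of every curve contracted over $Z$. It is closed because it is a finite sum of closed subcones of a closed cone containing no line. Since $R$ is extremal, it is generated by one of the $C_j$. This proves (2), as $E$ has finitely many components.

Let $\mathcal C$ be the sum of those summands above which differ from $R$. Then $\NE(Y/Z)=R+\mathcal C$, and $\mathcal C$ is a closed cone meeting the line spanned by $R$ only in $0$. This line is rational, so there is a $\Q$-divisor $L$ which is zero on $R$ and positive on $\mathcal C\setminus\{0\}$. For $l\gg0$, both $lL-S$ and $lL-(K_Y+\Delta)$ are ample$/Z$ by Kleiman's criterion. So $L|_S$ is semi-ample$/Z$ by Theorem \ref{t-surface-mmp}(2), and $L$ is semi-ample$/Z$ by \ref{ss-Keel}.

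The contraction $h\colon Y\to V/Z$ defined by $L$ contracts exactly the curves in $R$. They all lie in $S$, so $h$ is birational. If $D\cdot R=0$, then for $l\gg0$ the divisor $D+lL$ is also zero on $R$ and positive on $\mathcal C\setminus\{0\}$. It is therefore semi-ample$/Z$ and defines the same contraction. This proves (3).

In particular, every $\Q$-divisor on $Y$ is $\Q$-linearly equivalent to $aS+h^*D'$ for some $a\in\Q$ and some $\Q$-Cartier $D'$. For $K_Y+E$ we have $a>0$. If $h$ contracts $S$, pushing down shows that $V$ is $\Q$-factorial. Otherwise $h$ is small. Then Theorem \ref{t-pl} and \ref{ss-pairs}(3) give a small projective morphism $Y^+\to V$ such that $S_{Y^+}$ is $\Q$-Cartier and ample$/V$. Taking birational transforms shows that $Y^+$ is $\Q$-factorial and that $K_{Y^+}+E_{Y^+}$ is ample$/V$. The dlt property follows from \ref{ss-pairs}(2).
\end{proof}

\subsection{Special termination}\label{ss-setup}
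For the rest of this section, $W$ is a smooth $3$-fold projective over $Z$, $E$ is a reduced snc divisor on $W$, and $A$ is an ample$/Z$ $\Q$-divisor. We need only an easy case of Shokurov's special termination. As in \cite{BCHM}, the ample divisor lets us look at one component of $E$ at a time, so no induction on lc centres is required.

\begin{lem}\label{l-term}
Let $W=Y_0\bir Y_1\bir\cdots$ be a sequence of divisorial contractions and flips over $Z$, and let $E_i,A_i$ be the pushdowns of $E,A$ to $Y_i$. Assume that the $i$-th step is given by a pl ray $R_i$ of $(Y_i,E_i)$ with $(K_{Y_i}+E_i+A_i)\cdot R_i<0$. Then the sequence is finite.
\end{lem}

\begin{proof}
Assume not. Then some component $S$ of $E$ is never contracted, and its transforms $S_i$ satisfy $S_i\cdot R_i<0$ for infinitely many $i$. The $S_i$ are normal by Lemma \ref{l-rays}. Write the steps as $Y_i\to V_i\leftarrow Y_{i+1}$. We say that a prime divisor $C$ over $S$ is \emph{created at step $i$} if it is a curve on $S_{i+1}$ contracted over $V_i$.

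First we show that a given $C$ is created only finitely many times. Put $a_i(C)=a(C,S_i,E_{S_i})$. On a common resolution of $Y_i$ and $Y_{i+1}$, subtract the pullback of $K_{Y_{i+1}}+E_{i+1}$ from that of $K_{Y_i}+E_i$. The difference is exceptional and anti-nef over $V_i$, and it is negative on any curve mapping onto a flipped curve. By \ref{ss-neg} it is effective, and its support contains the fibre over the image in $V_i$ of every flipped curve. Restricting it to the transform of $S$ gives
$$
a_i(C)\le a_{i+1}(C),
$$
with strict inequality if $C$ is created at step $i$. In that case $a_{i+1}(C)$ belongs to $\{0,1,\frac12,\frac13,\dots\}$, because $E_{S_{i+1}}$ has standard coefficients. This set contains no infinite strictly increasing sequence.

Next we show that only finitely many $C$ are ever created. Choose a rational $\epsilon\in(0,1)$ such that $H=A+\epsilon(E-S)$ is ample$/Z$, and put $\Gamma=E-\epsilon(E-S)$. Let $\alpha\colon U\to W$ and $\beta\colon U\to Y_j$ be a common resolution. All the steps are negative for $K_W+\Gamma+H=K_W+E+A$, so
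$$
\alpha^*(K_W+\Gamma+H)\ge\beta^*(K_{Y_j}+\Gamma_{Y_j}+H_{Y_j}).
$$
Together with \eqref{e-nef}, this gives $\alpha^*(K_W+\Gamma)\ge\beta^*(K_{Y_j}+\Gamma_{Y_j})$. Restrict again to the transform of $S$. If $C$ is created at step $j-1$, we get
$$
a(C,S,\Gamma_S)\le a(C,S_j,\Gamma_{S_j})\le1.
$$
The fixed pair $(S,\Gamma_S)$ is klt, so only finitely many such $C$ are exceptional over $S$. Those which are curves on $S$ are components of $E_S$, since $a_0(C)<a_j(C)\le1$.

Thus no curve is created at step $i$ when $i\gg0$. Then $S_{i+1}$ is the normalization of its image in $V_i$, so $S_i\bir S_{i+1}$ is a birational morphism. It contracts a curve whenever $S_i\cdot R_i<0$. The Picard number $\rho(S_i/Z)$ cannot drop infinitely often, and we have a contradiction.
\end{proof}

\subsection{LMMP with scaling}
We keep the notation of \ref{ss-setup}.

\begin{prop}\label{p-lmmp}
Assume that $K_W+E+A\equiv cA+F/Z$, where $c\ge0$, $F\ge0$ and $\Supp F\subseteq E$. Then there is a birational contraction $W\bir Y/Z$, contracting only components of $E$, such that $Y$ is $\Q$-factorial and projective over $Z$, and $K_Y+E_Y+A_Y$ is nef$/Z$.
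\end{prop}

\begin{proof}
Suppose that we have reached a $\Q$-factorial dlt pair $(Y,E_Y)$ on which
$$
L_t=K_Y+E_Y+tA_Y
$$
is nef$/Z$ for some $t\ge1$. This holds for $Y=W$. Let $\lambda\ge1$ be the smallest such $t$. If $\lambda=1$ we stop, so assume $\lambda>1$.

Let $R$ be any extremal ray of $\NE(Y/Z)$ with $L_1\cdot R<0$. Since $L_\lambda\cdot R\ge0$, we have $A_Y\cdot R>0$. By \ref{ss-neg}, $L_1\equiv cA_Y+F_Y/Z$. Hence
$$
(K_Y+E_Y)\cdot R<0\qquad\text{and}\qquad F_Y\cdot R<0,
$$
so $R$ is a pl ray. By Lemma \ref{l-rays}(2), it is generated by a curve $C$ with
$$
0<A_Y\cdot C<-(K_Y+E_Y)\cdot C\le N,
$$
where $N$ does not depend on $R$. These intersection numbers have bounded denominators. So the ratio $-(K_Y+E_Y)\cdot C/(A_Y\cdot C)$ takes only finitely many values as $R$ varies. Choose $R$ for which it takes its largest value $\mu$. Then $1<\mu\le\lambda$.

The divisor $L_\mu$ is nonnegative on the $L_1$-negative extremal rays by the choice of $\mu$. It is nonnegative on the other extremal rays because $L_1$ and $L_\lambda$ both are. Therefore $\lambda=\mu$ is rational and $L_\lambda\cdot R=0$.

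Now perform the divisorial contraction or flip of $R$ given by Lemma \ref{l-rays}. As $L_\lambda$ is pulled back from the base of the contraction, it stays nef$/Z$ on the new model, and we can repeat the process. By Lemma \ref{l-term}, it stops.
\end{proof}

\section{Existence of log flips}\label{s-flips}

\begin{proof}[Proof of Theorem \ref{t-flip}]
\emph{Step 1.} Let $R$ be the ray $\NE(X/Z)$. We first find a $\Q$-boundary $\Delta$ such that
$$
(X,\Delta)\text{ is klt},\qquad(K_X+\Delta)\cdot R<0,\qquad\Delta\cdot R<0.
$$
Discard the components of $B$ which are nonnegative on $R$, and decrease the remaining coefficients slightly to rational numbers less than $1$. The resulting boundary has the first two properties and is nonpositive on $R$. Since $f$ is birational, every divisor on $X$ is linearly equivalent over $Z$ to an effective one. So some effective divisor is negative on $R$, and we add a small rational multiple of it.

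\emph{Step 2.} Next we replace $\Delta$ by an ample divisor on a resolution. Choose $m>0$ such that $m\Delta$ is Cartier, and let $\mathfrak b$ be the base ideal of $m\Delta$ over $Z$, that is, the image of
$$
f^*f_*\OO_X(m\Delta)\otimes\OO_X(-m\Delta)\to\OO_X.
$$
It contains $\OO_X(-m\Delta)$, and it is trivial outside the exceptional locus of $f$. Let $g\colon W\to X$ be a resolution for $\mathfrak b$ as in \ref{ss-res}, with reduced exceptional divisor $E=\sum E_j$. Write $\mathfrak b\OO_W=\OO_W(-mG)$. Then $G$ is exceptional$/X$ because $f$ is small. Moreover, $P=g^*\Delta-G$ is effective and nef$/Z$, and $g_*P=\Delta$. The divisor
$$
K_W+E+P-g^*(K_X+\Delta)
$$
is exceptional$/X$. Since $P\ge0$, its coefficient along $E_j$ is at least $a(E_j,X,\Delta)>0$.

Let $A$ be the sum of $P$ and a sufficiently small positive rational multiple of an ample divisor on $W$, and put $A_X=g_*A$. Then $A$ is ample$/Z$, and the strict inequalities above persist. That is, $A_X\cdot R<0$, $(K_X+A_X)\cdot R<0$, and
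\begin{equation}\label{e-F}
K_W+E+A=g^*(K_X+A_X)+F',\qquad F'\ge0,\quad\Supp F'=E.
\end{equation}

\emph{Step 3.} As $f$ is extremal, $K_X+A_X\equiv cA_X/Z$ for some $c>0$. By the negativity lemma, the exceptional divisor $g^*A_X-A$ is effective. So \eqref{e-F} gives
$$
K_W+E+A\equiv cA+F/Z,\qquad\text{where }F=F'+c(g^*A_X-A),
$$
and $F$ is effective and supported in $E$. Let $W\bir Y/Z$ be given by Proposition \ref{p-lmmp}.

\emph{Step 4.} We show that $Y\to Z$ is the flip. Take a common resolution $\alpha\colon U\to W$, $\beta\colon U\to Y$, and put
$$
D=\alpha^*g^*(K_X+A_X)-\beta^*(K_Y+E_Y+A_Y).
$$
Then $-D$ is nef$/X$. No prime divisor of $X$ is contracted by $X\bir Y$, so the pushdown of $D$ to $X$ is zero. Hence $D\ge0$ by the negativity lemma. On the other hand, $\beta_*D=-F'_Y$ by \eqref{e-F}. Therefore $F'_Y=0$, that is, every component of $E$ has been contracted. So $X\bir Y$ is an isomorphism in codimension one, $Y\to Z$ is small, and $K_Y+A_Y$ is nef$/Z$.

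Both $X$ and $Y$ are $\Q$-factorial. By \ref{ss-neg}, birational transform identifies $N^1(X/Z)$ with $N^1(Y/Z)$, so the latter is one-dimensional. The class of $K_X+B$ is nonzero and is a positive multiple of the class of $K_X+A_X$. Thus $K_Y+B_Y$ gives a nonzero nef class in the one-dimensional space $N^1(Y/Z)$, and so it is ample$/Z$.
\end{proof}

\end{document}
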